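\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{\bf On Sharp Inequalities for Besov Seminorms and Nonlocal Perimeters in the Dunkl Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\d{\textup{d}}
\def\1{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}
\def\L{{\rm L}}
\def\Per{{\rm Per}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We prove a Dunkl analogue of Lieb's sharp Hardy--Littlewood--Sobolev inequality, with the explicit constant and all extremal functions. It yields the sharp Sobolev inequality for the quadratic Besov seminorm of the Dunkl heat semigroup. No symmetry of the function is assumed when the reflection group is $\mathbb{Z}_2^k$, for all multiplicities and orders, or when the group is arbitrary and the multiplicities and the order are large. For invariant functions there is no restriction on the group or the parameters. The key step is an identity of Kazdan--Warner type, whose reflection terms force every maximizer to be invariant. We also prove the sharp isoperimetric inequality for the nonlocal Dunkl perimeter of invariant sets. In that inequality, by contrast, invariance cannot be dropped for any root system.
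\end{abstract}

\section{Introduction and main results}\label{sec-intro}
For $p\in[1,\infty)$ and $s\in(0,1)$, let
$$[f]_{{\rm W}^{s,p}}^p=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{n+ps}}\,\d y\d x .$$
Maz'ya and Shaposhnikova \cite{MS} showed that $s[f]^p_{{\rm W}^{s,p}}$ tends to a multiple of $\|f\|_{\L^p}^p$ as $s\to0^+$. Their formula, like the work of Bourgain, Brezis and Mironescu \cite{BBM}, belongs to the study of how the best constant in the Sobolev inequality
\begin{equation}\label{classical}
[f]_{{\rm W}^{s,p}}^p\geq C(n,p,s)\|f\|^p_{\L^{np/(n-ps)}},\quad ps<n,
\end{equation}
depends on $s$. This constant is known exactly in two classical cases. For $p=2$, \eqref{classical} is dual to the Hardy--Littlewood--Sobolev (HLS) inequality, whose sharp form is due to Lieb \cite{Lieb}. For $p=1$, it amounts to the fact that balls minimize the $s$-perimeter of \cite{CRS} at fixed volume; see \cite{AL,FS,Gar}.

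Li and Wu \cite{LW} recently defined Besov seminorms and nonlocal perimeters through the Dunkl heat semigroup, and found their limits as $s\to0^+$. We ask for the sharp inequalities at fixed $s$ that lie behind those limits.

With an unspecified constant, the HLS inequality for Dunkl--Riesz potentials was proved by Thangavelu and Xu \cite{TX} for the group $\mathbb{Z}_2^n$, and by Hassani, Mustapha and Sifi \cite{HMS} in general. Gorbachev, Ivanov and Tikhonov \cite{GIT} obtained weighted versions, with the sharp constant when the two Lebesgue exponents coincide. The existence of extremals is studied in \cite{AAP}. For the Sobolev inequality of first order, Velicu \cite{Vel} estimated the best constant by rearrangement on a Weyl chamber. To our knowledge, Lieb's theorem has not been established in the Dunkl setting, even on the real line.

The classical proofs use either symmetric rearrangement \cite{Lieb} or a conformal map that moves the center of mass to the origin \cite{FL}. Neither tool is available here. The rearrangement inequality is false for non-invariant functions (Remark \ref{rk-iso}). Translations across the reflecting hyperplanes are not symmetries, and their Dunkl substitutes do not preserve positivity \cite{DH}. We shall instead use the failure of the chain rule for Dunkl operators to prove that a maximizer is automatically invariant.

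\subsection{Main results}
Let $\mathcal{R}$ be a nonempty root system in $\R^n$, with $|\alpha|^2=2$ for all roots, positive subsystem $\mathcal{R}_+$ and reflection group $G$. Let $\kappa$ be a multiplicity function. Roots of multiplicity zero may be discarded, so we assume $\kappa_*:=\min\kappa>0$. Put
$$w_\kappa(x)=\prod_{\alpha\in\mathcal{R}_+}|\<\alpha,x\>|^{2\kappa(\alpha)},\quad \mu_\kappa(\d x)=w_\kappa(x)\,\d x,\quad \mathfrak{c}_\kappa=\int_{\R^n}e^{-|x|^2/2}\,\mu_\kappa(\d x),$$
$$\chi=\sum_{\alpha\in\mathcal{R}_+}\kappa(\alpha),\qquad N=n+2\chi,\qquad Z=\mathcal{R}^\perp .$$
Thus $Z=\{0\}$ when the roots span $\R^n$. The Dunkl heat semigroup is denoted by $(P_t^\kappa)_{t\geq0}$; see Section \ref{sec-dunkl}.

\begin{definition}
Following \cite{LW}, the Besov seminorm of a function $f$ and the $s$-D-perimeter of a set $E$ are given by
$${\rm N}^\kappa_{s,p}(f)^p=\int_0^\infty t^{-1-\frac{sp}{2}}\int_{\R^n}P_t^\kappa(|f-f(x)|^p)(x)\,\mu_\kappa(\d x)\d t,\qquad \Per_s^\kappa(E)={\rm N}^\kappa_{2s,1}(\1_E).$$
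For $0<s<N/2$, the Riesz potential $(-\Delta_\kappa)^{-s}$ is
$$I_s^\kappa f=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}P_t^\kappa f\,\d t .$$
\end{definition}

From now on, we write
$$p=\frac{2N}{N+2s},\qquad q=\frac{2N}{N-2s},\qquad
S_{\kappa,s}=\frac{\Gamma(\frac N2+s)}{\Gamma(\frac N2-s)}\bigg(\frac{2^{N/2}\,\Gamma(\frac N2)\,\mathfrak{c}_\kappa}{\Gamma(N)}\bigg)^{2s/N}.$$
Our main result is the sharp HLS inequality.

\begin{theorem}\label{thm-HLS}
Let $0<s<N/2$ and $f\in\L^p(\mu_\kappa)$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] The positive roots are pairwise orthogonal, that is, $G\cong\mathbb{Z}_2^k$ for some $k\leq n$.
\item[(b)] $(1+N-2s)(1+\chi)\leq c_{\mathcal R}\,\kappa_*^{3/2}$, where $c_{\mathcal R}>0$ is a constant depending only on $\mathcal R$.
\item[(c)] $f$ is $G$-invariant.
\end{itemize}
Then
\begin{equation}\label{HLS}
\int_{\R^n}f\,I_s^\kappa f\,\d\mu_\kappa\leq S_{\kappa,s}^{-1}\,\|f\|_{\L^p(\mu_\kappa)}^2,
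\end{equation}
with equality if and only if
\begin{equation}\label{bubble}
f(x)=c\,(\lambda^2+|x-z|^2)^{-\frac{N+2s}{2}}\quad\mbox{for some }c\in\R,\ \lambda>0,\ z\in Z.
\end{equation}
Without any of (a)--(c), \eqref{HLS} holds with the right-hand side multiplied by $|G|^{2s/N}$.
\end{theorem}

By duality, we obtain the sharp Sobolev inequality for the Besov seminorm.

\begin{theorem}\label{thm-Sob}
Let $0<s<\min\{1,N/2\}$ and $f\in\L^q(\mu_\kappa)$. If one of (a)--(c) holds, then
\begin{equation}\label{Sob}
s\,{\rm N}^\kappa_{s,2}(f)^2\geq2\Gamma(1-s)\,S_{\kappa,s}\,\|f\|_{\L^q(\mu_\kappa)}^2,
\end{equation}
with equality if and only if $f(x)=c\,(\lambda^2+|x-z|^2)^{-(N-2s)/2}$ for some $c\in\R$, $\lambda>0$, $z\in Z$.
\end{theorem}

\begin{remark}
(1) As $s\to0^+$, the constant in \eqref{Sob} tends to $2$. This matches the formula $\lim_{s\to0^+}s{\rm N}^\kappa_{s,2}(f)^2=2\|f\|^2_{\L^2(\mu_\kappa)}$ of \cite{LW}.

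(2) For any root system and any fixed homogeneity $N-2s$ of the Riesz kernel, (b) holds for all sufficiently large constant multiplicities. We do not determine the best constant for non-invariant functions outside (a) and (b). These two assumptions are used only to verify the kernel inequality \eqref{P} below.

(3) Several tools in the proof are borrowed: two-point rearrangement \cite{BT}, Hersch's centering \cite{Hersch}, and the second variation argument of Frank and Lieb \cite{FL}. As in Hang and Yang \cite{HY}, we pass through subcritical exponents, where an identity of Kazdan--Warner type \cite{KW} centers the maximizer. The new ingredient is Proposition \ref{prop-KW}. In the Dunkl setting this identity has one extra term for each root, and for a maximizer all its terms have the same sign.
\end{remark}

We turn to the $s$-D-perimeter. Let $B_1$ be the unit ball centered at the origin, and put
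$$C_{\kappa,s}=\frac{N\,\Gamma(\frac12-s)\,\Gamma(\frac N2+s)}{\sqrt\pi\,\Gamma(\frac N2+1-s)}\,\mu_\kappa(B_1)^{2s/N}.$$

\begin{theorem}\label{thm-iso}
Let $\mathcal{R}$ and $\kappa>0$ be arbitrary, let $s\in(0,1/2)$, and let $0<\mu_\kappa(E)<\infty$.
\begin{itemize}
\item[(i)] If $E$ is $G$-invariant, then
\begin{equation}\label{iso}
s\,\Per_s^\kappa(E)\geq C_{\kappa,s}\,\mu_\kappa(E)^{1-2s/N},
\end{equation}
with equality if and only if $E$ is, up to a null set, a ball centered in $Z$.
\item[(ii)] For every $E$, \eqref{iso} holds with the right-hand side multiplied by $|G|^{-2s/N}$.
\item[(iii)] If $E$ is the intersection of $B_1$ with a Weyl chamber, then the ratio of the left side of \eqref{iso} to the right side tends to $|G|^{-1/N}$ as $s\to\frac12^-$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rk-iso}
Since $C_{\kappa,s}\to2$ as $s\to0^+$, \eqref{iso} matches the formula $\lim_{s\to0^+}s\Per_s^\kappa(E)=2\mu_\kappa(E)$ of \cite{LW}. The bound in (ii) is asymptotically sharp at both ends of the range of $s$. By (iii), for every root system, symmetric rearrangement can increase the seminorm ${\rm N}^\kappa_{s,2}$ when $s$ is close to $1/2$. So the radial symmetry of the extremals in case (a) is not a consequence of a rearrangement inequality.
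\end{remark}

\subsection{Structure of the paper}
Section \ref{sec-pre} collects facts from Dunkl theory and transfers \eqref{HLS} to the sphere. Section \ref{sec-HLS} proves Theorem \ref{thm-HLS} in cases (a) and (b). Section \ref{sec-inv} treats invariant functions and completes the proofs of all three theorems. The kernel estimate needed for (b) is in Appendix \ref{app}.

\subsection{Notation}
Functions are real-valued. When the measure is clear, $\|\cdot\|_r$ is the $\L^r$-norm and $(f,g)$ is the integral of $fg$. The conjugate exponent of $r$ is $r'$. The reflection in $\alpha^\perp$ is $r_\alpha$, and $f^\alpha=f\circ r_\alpha$. The relation $A\preceq B$ means $A\leq CB$ for a positive constant $C$. Finally,
$$a=\frac N2-s,\qquad b=\frac N2+s,\qquad\mbox{so that}\quad p=\frac Nb,\quad q=\frac Na .$$

\section{Preparations}\label{sec-pre}
\subsection{Preliminaries on Dunkl theory}\label{sec-dunkl}
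The facts quoted here can be found in \cite{DX,R98,R99,R03}. The Dunkl operators are
$$T_vf(x)=\partial_vf(x)+\sum_{\alpha\in\mathcal{R}_+}\kappa(\alpha)\<\alpha,v\>\frac{f(x)-f^\alpha(x)}{\<\alpha,x\>}.$$
We write $T_j=T_{e_j}$ and $\Delta_\kappa=\sum_jT_j^2$. For a homogeneous polynomial $Y$ of degree $\ell$,
\begin{equation}\label{euler}
\sum_jx_jT_jY=\ell Y+\sum_{\alpha\in\mathcal{R}_+}\kappa(\alpha)(Y-Y^\alpha).
\end{equation}

The Dunkl kernel $E_\kappa(x,\cdot)$ is the analytic solution of $T_vf=\<v,x\>f$, $f(0)=1$. It is symmetric, and for $g\in G$, $\lambda\in\R$, $z\in Z$,
$$E_\kappa(gx,gy)=E_\kappa(x,y),\quad E_\kappa(\lambda x,y)=E_\kappa(x,\lambda y),\quad E_\kappa(x+z,y)=e^{\<z,y\>}E_\kappa(x,y).$$
By R\"osler's theorem \cite{R99}, $E_\kappa(x,y)=\int e^{\<y,\eta\>}\nu_x(\d\eta)$ for a probability measure $\nu_x$ on the convex hull of $Gx$. The kernel of $P_t^\kappa=e^{t\Delta_\kappa}$ with respect to $\mu_\kappa$ is
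\begin{equation}\label{heat}
p_t^\kappa(x,y)=\frac{e^{-(|x|^2+|y|^2)/4t}}{\mathfrak{c}_\kappa(2t)^{N/2}}E_\kappa\Big(x,\frac y{2t}\Big)
=\frac1{\mathfrak{c}_\kappa(2t)^{N/2}}\int e^{-A(x,y,\eta)/4t}\,\nu_x(\d\eta),
\end{equation}
where
$$A(x,y,\eta)=|x|^2+|y|^2-2\<y,\eta\>\geq\max\{|y-\eta|^2,(|x|-|y|)^2\}.$$
The semigroup is symmetric, Markovian and conservative, and strongly continuous on $\L^r(\mu_\kappa)$ for $r<\infty$. It commutes with $G$ and with translations by $Z$, and $p^\kappa_{\lambda^2t}(\lambda x,\lambda y)=\lambda^{-N}p_t^\kappa(x,y)$. From \eqref{heat},
\begin{equation}\label{grad}
|\nabla_yp_t^\kappa(x,y)|\preceq t^{-1/2}p_{2t}^\kappa(x,y),\qquad \|P_t^\kappa f\|_\infty\preceq t^{-N/2r}\|f\|_r .
\end{equation}
Since $\Delta_\kappa y_j=0$ and $\Delta_\kappa|y|^2=2N$,
\begin{equation}\label{moment}
\int_{\R^n}|x-y|^2p_t^\kappa(x,y)\,\mu_\kappa(\d y)=2Nt .
\end{equation}

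The $w_\kappa$-weighted mean of $E_\kappa(x,\cdot)$ over the sphere $|y|=\rho$ is $\sum_j\frac{(\rho|x|/2)^{2j}}{j!\,(N/2)_j}$. Hence, for a radial function $f=\psi(|\cdot|)$,
\begin{equation}\label{radial}
P_t^\kappa f(x)=e^{-\frac{|x|^2}{4t}}\sum_{j=0}^\infty\frac{\psi_j(t)}{j!}\Big(\frac{|x|^2}{4t}\Big)^j,\qquad
\psi_j(t)=\int_0^\infty\psi(\sqrt{4t\tau})\frac{e^{-\tau}\tau^{j+N/2-1}}{\Gamma(j+N/2)}\,\d\tau .
\end{equation}

Now regard $\mathcal R$ as a root system in $\R^{n+1}=\R^n\times\R$, so that $\nu_{(x,h)}=\nu_x\otimes\delta_h$. Let $\Sp$ be the unit sphere of $\R^{n+1}$, and let $\sigma_\kappa$ be the probability measure on $\Sp$ with density proportional to $w_\kappa$. Then $\L^2(\sigma_\kappa)$ is the orthogonal sum of the spaces $\mathcal H_\ell$ of $\Delta_\kappa$-harmonic homogeneous polynomials of degree $\ell$. We write $F_\ell=\Pi_\ell F$ for the components of $F$, with $F_{-1}=0$. The projections $\Pi_\ell$ commute with $G$.

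Put $\xi_v=\<v,\xi\>$ for $v\in\R^{n+1}$. If $Y\in\mathcal H_\ell$, then on $\Sp$,
\begin{equation}\label{recur}
\xi_vY=Y^++Y^-,\qquad Y^\pm\in\mathcal H_{\ell\pm1},\qquad Y^-=\frac{T_vY}{2\ell+N-1}.
\end{equation}
Indeed, $\Delta_\kappa(\xi_vY)=2T_vY$ and $\Delta_\kappa(|\xi|^2T_vY)=2(2\ell+N-1)T_vY$. For $0\leq\rho<1$, the Poisson operator $Q_\rho=\sum_\ell\rho^\ell\Pi_\ell$ has the kernel \cite{Dunkl,DX}
\begin{equation}\label{poisson}
Q_\rho(\xi,\zeta)=\int\frac{1-\rho^2}{(1-2\rho\<\zeta,\eta\>+\rho^2)^{(N+1)/2}}\,\nu_\xi(\d\eta).
\end{equation}

\subsection{Useful tools}
Fix $s\in(0,N/2)$ and define
\begin{equation}\label{K}
K=\frac{\Gamma(b)}{\Gamma(a)\Gamma(2s)}\int_0^1\rho^{a-1}(1-\rho)^{2s-1}Q_\rho\,\d\rho=\sum_{\ell=0}^\infty\gamma_\ell\Pi_\ell,\qquad\gamma_\ell=\frac{(a)_\ell}{(b)_\ell}.
\end{equation}
Let $\phi(x)=2/(1+|x|^2)$, and let $\mathcal S(x)=(\phi(x)x,\phi(x)-1)$ be the inverse stereographic projection. It carries $\phi^N\mu_\kappa$ to $\mathfrak v\,\sigma_\kappa$, where polar coordinates give
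$$\mathfrak v=\int_{\R^n}\phi^N\,\d\mu_\kappa=\frac{2^{N/2}\,\Gamma(N/2)\,\mathfrak c_\kappa}{\Gamma(N)} .$$

\begin{lemma}\label{lem-transfer}
The kernel of $K$ is bounded below by a positive constant, and the kernel of $I_s^\kappa$ is a positive multiple of $\phi(x)^a\phi(y)^aK(\mathcal Sx,\mathcal Sy)$. If $f=\phi^b\,F\circ\mathcal S$, then
\begin{equation}\label{transfer}
I_s^\kappa f=\frac{\Gamma(a)}{\Gamma(b)}\,\phi^a\,(KF)\circ\mathcal S,
\end{equation}
and \eqref{HLS} is equivalent to
\begin{equation}\label{HLS-S}
(F,KF)\leq\|F\|_{\L^p(\sigma_\kappa)}^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $h<1$, the substitution $\tau=\rho/(1-\rho)^2$ gives
$$\int_0^1\frac{\rho^{a-1}(1-\rho)^{2s-1}(1-\rho^2)}{(1-2\rho h+\rho^2)^{(N+1)/2}}\,\d\rho=\int_0^\infty\frac{\tau^{a-1}\,\d\tau}{(1+2\tau(1-h))^{(N+1)/2}}=c\,(1-h)^{-a}.$$
Thus $K(\xi,\zeta)=c_1\int(1-\<\zeta,\eta\>)^{-a}\nu_\xi(\d\eta)\geq2^{-a}c_1>0$. By \eqref{heat},
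\begin{equation}\label{riesz}
I_s^\kappa(x,y)=\frac{4^a\,\Gamma(a)}{2^{N/2}\,\mathfrak c_\kappa\Gamma(s)}\int A(x,y,\eta)^{-a}\,\nu_x(\d\eta).
\end{equation}
The measure $\nu_{\mathcal Sx}$ is the image of $\nu_x$ under $\eta\mapsto\tilde\eta=(\phi(x)\eta,\phi(x)-1)$, and
$$2-2\<\mathcal Sy,\tilde\eta\>=\phi(x)\phi(y)A(x,y,\eta).$$
This proves the relation between the kernels. Since $a+b=N$, it also proves \eqref{transfer} up to a constant factor. To find that factor, take $F=1$ and $x=0$. Then \eqref{riesz} and a beta integral give $I_s^\kappa\phi^b(0)=2^a\Gamma(a)/\Gamma(b)$, as required.

Finally, $(f,I_s^\kappa f)=\frac{\Gamma(a)}{\Gamma(b)}\mathfrak v\,(F,KF)$ and $\|f\|_p^2=\mathfrak v^{1+2s/N}\|F\|_p^2$.
\end{proof}

\begin{lemma}\label{lem-map}
The operator $K$ has the following properties.
\begin{itemize}
\item[(i)] It is bounded from $\L^r$ to $\L^{r_1}$ if $r>1$ and $1/r_1=1/r-2s/N>0$, and from $\L^r$ to $\L^\infty$ if $r>N/2s$.
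\item[(ii)] It is compact from $\L^r$ to $\L^{r'}$ if $p<r<2$.
\item[(iii)] Let $0\leq\theta<1$, and let $F$ be bounded with $|F(\xi)-F(\zeta)|\preceq|\xi-\zeta|^\theta$. Then $KF$ is H\"older continuous of every order less than $\min\{\theta+2s,1\}$. If $\theta+2s>1$, then $KF\in C^1(\Sp)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{poisson}, $Q_\rho$ is a symmetric Markov operator with kernel at most $2(1-\rho)^{-N}$. Interpolation gives
$$\|Q_\rho\|_{r\to r_1}\leq2(1-\rho)^{-N(1/r-1/r_1)},\quad 1\leq r\leq r_1\leq\infty .$$
This proves the second claim in (i). Write $K=K'+K''$, where $K'$ is the part of the integral \eqref{K} over $\rho<1-\delta$, with $0<\delta\leq1/2$. If $p<r<2$, then $\|K''\|_{r\to r'}\to0$ as $\delta\to0$, while $K'$ has a bounded kernel and is compact. This proves (ii).

If $1/r_1=1/r-2s/N>0$, then $\|K'\|_{r\to\infty}\leq C\delta^{-N/r_1}$ and $\|K''\|_{r\to r}\leq C\delta^{2s}$. Let $\|F\|_r=1$. For large $h$, choose $\delta$ with $C\delta^{-N/r_1}=h/2$. Then
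$$\sigma_\kappa(|KF|>h)\preceq(\delta^{2s}/h)^r\preceq h^{-r_1},$$
and the Marcinkiewicz theorem completes the proof of (i).

For (iii), note that $f=\phi^bF\circ\mathcal S$ is bounded, lies in $\L^p(\mu_\kappa)$, and satisfies $|f(x)-f(y)|\preceq|x-y|^\theta$. By \eqref{grad}, \eqref{moment} and $P_t^\kappa1=1$,
$$\|P_t^\kappa f-f\|_\infty\preceq t^{\theta/2},\qquad\|\nabla P_t^\kappa f\|_\infty\preceq\min\{t^{(\theta-1)/2},\,t^{-(1+b)/2}\}.$$
Since $b>2s$, the part of $I_s^\kappa f$ coming from $t\geq1$ is $C^1$. If $\theta+2s>1$, so is the part coming from $t\leq1$. In general, considering $t\leq|x-y|^2$ and $t\geq|x-y|^2$ separately, we get
$$|P_t^\kappa f(x)-P_t^\kappa f(y)|\preceq|x-y|^{\theta_1}t^{(\theta-\theta_1)/2},\quad\theta\leq\theta_1\leq1 .$$
This is integrable against $t^{s-1}\d t$ on $(0,1)$ when $\theta_1<\theta+2s$. By \eqref{transfer}, $KF$ has the stated regularity locally away from the south pole. The reflection $\xi_{n+1}\mapsto-\xi_{n+1}$ commutes with $K$, so the same is true near that pole.
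\end{proof}

\section{The sharp HLS inequality without symmetry}\label{sec-HLS}
Let $H_\alpha=\{\xi\in\Sp:\ \<\alpha,\xi\>>0\}$. Assumptions (a) and (b) enter only through the next lemma.

\begin{lemma}\label{lem-P}
If (a) or (b) holds, then for every $\alpha\in\mathcal R_+$,
\begin{equation}\label{P}
K(\xi,\zeta)>K(\xi,r_\alpha\zeta)\quad\mbox{for almost every }(\xi,\zeta)\in H_\alpha\times H_\alpha .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem-transfer}, it suffices to show that $I_s^\kappa(x,y)>I_s^\kappa(x,r_\alpha y)$ for almost all $x,y$ with $\<\alpha,x\>,\<\alpha,y\>>0$. Both sides are finite almost everywhere, since $K1=1$.

In case (a), choose coordinates with $\alpha=\sqrt2e_1$. Then $E_\kappa(x,y)$ is the product of a positive function of the other coordinates and the rank-one kernel
$$c\int_{-1}^1e^{\tau x_1y_1}(1+\tau)(1-\tau^2)^{\kappa(\alpha)-1}\,\d\tau .$$
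The odd part of the latter in $y_1$ is $c\int_{-1}^1\tau\sinh(\tau x_1y_1)(1-\tau^2)^{\kappa(\alpha)-1}\d\tau$, which is positive for $x_1y_1>0$. Hence $p_t^\kappa(x,y)>p_t^\kappa(x,r_\alpha y)$, and we integrate in $t$. Case (b) is proved in Appendix \ref{app}.
\end{proof}

For the rest of this section, we assume only \eqref{P}. For $p\leq r<2$, put
$$\Lambda_r=\sup\{(F,KF):\ \|F\|_r=1\}\in[1,\infty).$$
By Lemma \ref{lem-map}(ii), the supremum is attained when $r>p$. A function attaining it does not change sign, because the kernel is strictly positive. We call $F$ an \emph{$r$-maximizer} if $F\geq0$, $\|F\|_r=1$ and $(F,KF)=\Lambda_r$. For such an $F$, set
$$m=r'\in(2,q],\qquad u=F^{r-1}.$$
Then $F=u^{m-1}$ and $F^r=u^m$, and the Euler--Lagrange equation reads
\begin{equation}\label{EL}
KF=\Lambda_ru .
\end{equation}

\begin{lemma}\label{lem-max}
Let $p\leq r<2$ and let $F$ be an $r$-maximizer. Then $u$ is strictly positive and belongs to $C^1(\Sp)$. For every $\alpha\in\mathcal R_+$, the function $u-u^\alpha$ does not change sign on $H_\alpha$.
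\end{lemma}
\begin{proof}
By \eqref{EL} and Lemmas \ref{lem-transfer} and \ref{lem-map}, $u$ lies in $\L^q$ and is bounded below by a positive constant. For $h>0$, put $V=u^{m-2}\1_{\{u>h\}}$, so that
$$\Lambda_ru-K(Vu)=K(F\1_{\{u\leq h\}})\in\L^\infty .$$
Since $(m-2)N/2s\leq q$, we have $\|V\|_{N/2s}\to0$ as $h\to\infty$. Fix $r_1\in[q,\infty)$. By Lemma \ref{lem-map}(i) and H\"older's inequality, for large $h$ the operator $g\mapsto K(Vg)$ has norm less than $\Lambda_r$ on both $\L^q$ and $\L^{r_1}$. The Neumann series shows that $u\in\L^{r_1}$. As $r_1$ is arbitrary, \eqref{EL} and Lemma \ref{lem-map}(i) give $u\in\L^\infty$. Finitely many applications of Lemma \ref{lem-map}(iii) to $F=u^{m-1}$ now give $u\in C^1(\Sp)$.

Let $F_e$ and $F_o$ be the even and odd parts of $F$ with respect to $r_\alpha$. Then
$$(F,KF)=(F_e,KF_e)+2\int_{H_\alpha}\int_{H_\alpha}F_o(\xi)F_o(\zeta)\big[K(\xi,\zeta)-K(\xi,r_\alpha\zeta)\big]\,\sigma_\kappa(\d\xi)\sigma_\kappa(\d\zeta).$$
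The function $F_e+{\rm sgn}\<\alpha,\xi\>\,|F_o|$ has the same distribution as $F$. If $F_o$ changed sign on $H_\alpha$, then by \eqref{P} this function would give a value larger than $\Lambda_r$. Since $u-u^\alpha$ has the sign of $F_o$, the proof is complete.
\end{proof}

The following proposition is the crucial step.

\begin{proposition}\label{prop-KW}
Let $p\leq r<2$. Every $r$-maximizer $F$ is $G$-invariant. If $r>p$, then also $\int_\Sp\xi\,F^r\,\d\sigma_\kappa=0$.
\end{proposition}
\begin{proof}
We divide the proof into three steps.

\textsc{Step I}. For $v\in\R^{n+1}$, define a bounded operator $X_v:C^1(\Sp)\to\L^\infty$ by
$$X_vU=\<v,\nabla_\Sp U\>-a\,\xi_vU+\sum_{\alpha\in\mathcal R_+}\kappa(\alpha)\<\alpha,v\>\frac{U-U^\alpha}{\<\alpha,\xi\>},$$
where $\nabla_\Sp$ is the tangential gradient. For $Y\in\mathcal H_\ell$, \eqref{recur} gives
$$X_vY=T_vY-(\ell+a)\xi_vY=(\ell-1+b)Y^--(\ell+a)Y^+ .$$
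Polynomials are dense in $C^1(\Sp)$. Hence, for every $U\in C^1(\Sp)$,
\begin{equation}\label{Xl}
\Pi_\ell X_vU=(\ell+b)\Pi_\ell(\xi_vU_{\ell+1})-(\ell-1+a)\Pi_\ell(\xi_vU_{\ell-1}).
\end{equation}
Taking $\ell=0$ and using $\xi_v\in\mathcal H_1$, we get
\begin{equation}\label{X0}
\int_\Sp X_vU\,\d\sigma_\kappa=b\int_\Sp\xi_vU\,\d\sigma_\kappa .
\end{equation}

Apply \eqref{Xl} to $U=KF$, which is $C^1$ by Lemma \ref{lem-max}. Since $(\ell+b)\gamma_{\ell+1}=(\ell+a)\gamma_\ell$,
$$(X_vKF,F_\ell)=c_\ell-c_{\ell-1},\quad\mbox{where}\quad c_\ell=(\ell+a)\gamma_\ell\,(\xi_vF_\ell,F_{\ell+1}),\quad c_{-1}=0 .$$
Thus $c_\ell\to(X_vKF,F)$ as $\ell\to\infty$. This limit is zero, because $\sum_\ell|c_\ell|/(\ell+a)\leq|v|\,\|F\|_2^2<\infty$. By \eqref{EL},
\begin{equation}\label{skew}
\int_\Sp u^{m-1}X_vu\,\d\sigma_\kappa=0 .
\end{equation}

\textsc{Step II}. The gradient terms cancel in the difference
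\begin{align*}
u^{m-1}X_vu-\frac1mX_v(u^m)&=-a\Big(1-\frac1m\Big)\xi_vu^m\\
&\quad+\sum_{\alpha\in\mathcal R_+}\kappa(\alpha)\frac{\<\alpha,v\>}{\<\alpha,\xi\>}\Big[u^{m-1}(u-u^\alpha)-\frac{u^m-(u^\alpha)^m}m\Big].
\end{align*}
Integrate this identity, using \eqref{skew} and \eqref{X0}. The quotient $(u-u^\alpha)/\<\alpha,\xi\>$ is bounded and $r_\alpha$-invariant, so its factor $u^{m-1}$ may be replaced by $\frac12(u^{m-1}+(u^\alpha)^{m-1})$. We obtain
\begin{equation}\label{KW}
\Big(\frac Nm-a\Big)\int_\Sp\xi_vu^m\,\d\sigma_\kappa+\sum_{\alpha\in\mathcal R_+}\kappa(\alpha)\<\alpha,v\>\int_\Sp\frac{\Theta(u,u^\alpha)}{\<\alpha,\xi\>}\,\d\sigma_\kappa=0,
\end{equation}
where
$$\Theta(x,y)=\frac{x^{m-1}+y^{m-1}}2\,(x-y)-\int_y^x\tau^{m-1}\,\d\tau .$$
This is the error of the trapezoid rule for $\tau^{m-1}$, which is strictly convex since $m>2$. Hence $\Theta(x,y)$ has the sign of $x-y$ and vanishes only when $x=y$.

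\textsc{Step III}. Choose $v=\int_\Sp\xi\,u^m\,\d\sigma_\kappa$. The first term of \eqref{KW} becomes $(N/m-N/q)|v|^2\geq0$. Moreover,
$$\<\alpha,v\>=\int_{H_\alpha}\<\alpha,\xi\>\big(u^m-(u^\alpha)^m\big)\,\d\sigma_\kappa,\qquad
\int_\Sp\frac{\Theta(u,u^\alpha)}{\<\alpha,\xi\>}\,\d\sigma_\kappa=2\int_{H_\alpha}\frac{\Theta(u,u^\alpha)}{\<\alpha,\xi\>}\,\d\sigma_\kappa .$$
By Lemma \ref{lem-max}, these two numbers have the same sign, and they are nonzero unless $u=u^\alpha$. So all the terms in \eqref{KW} are nonnegative, and each must vanish. Therefore $u=u^\alpha$ for every $\alpha$, and $v=0$ if $m<q$.
\end{proof}

The next lemma adapts the second variation argument of \cite{FL}. Put
$$\delta=\frac{1+a}{1+b}-\frac ab>0 .$$

\begin{lemma}\label{lem-FL}
Let $p\leq r<2$, and let $F$ be an $r$-maximizer with $\int_\Sp\xi F^r\,\d\sigma_\kappa=0$. Then
$$\delta\sum_{\ell\geq1}\gamma_\ell\|F_\ell\|_2^2\leq(r-p)\Lambda_r .$$
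\end{lemma}
\begin{proof}
Test the definition of $\Lambda_r$ with $(1+\varepsilon\xi_j)F$, where $1\leq j\leq n+1$. The terms of order $\varepsilon$ vanish, and those of order $\varepsilon^2$ give
$$(\xi_jF,K(\xi_jF))\leq(r-1)\Lambda_r\int_\Sp\xi_j^2F^r\,\d\sigma_\kappa .$$
If $Y\in\mathcal H_\ell$ is $G$-invariant, then \eqref{recur} and \eqref{euler} give
$$\sum_{j=1}^{n+1}\xi_jK(\xi_jY)=\Big[\gamma_{\ell+1}+\frac{\ell\,(\gamma_{\ell-1}-\gamma_{\ell+1})}{2\ell+N-1}\Big]Y,$$
where the fraction is absent for $\ell=0$. The bracket is at least $\gamma_{\ell+1}$, since $(\gamma_\ell)$ decreases. Each $F_\ell$ is invariant by Proposition \ref{prop-KW}. Summing over $j$, we get
$$\sum_{\ell\geq0}\gamma_{\ell+1}\|F_\ell\|_2^2\leq(r-1)\Lambda_r .$$
The ratio $\gamma_{\ell+1}/\gamma_\ell=(\ell+a)/(\ell+b)$ equals $p-1$ for $\ell=0$, and is at least $p-1+\delta$ for $\ell\geq1$. Since $\Lambda_r=\sum_\ell\gamma_\ell\|F_\ell\|_2^2$, the claim follows.
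\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-HLS} in cases (a) and (b)]
Let $p<r<2$ and let $F$ be an $r$-maximizer. Since $\|F_0\|_2\leq\|F\|_r=1$, Proposition \ref{prop-KW} and Lemma \ref{lem-FL} give
$$\Lambda_r\leq1+\delta^{-1}(r-p)\Lambda_r .$$
Hence $\Lambda_r\to1$ as $r\to p^+$. This proves \eqref{HLS-S} for bounded functions, and then on $\L^p$ by density. So \eqref{HLS} holds.

Constants give equality in \eqref{HLS-S}. The ratio of the two sides of \eqref{HLS} is unchanged by dilations and by translations in $Z$. Thus all the functions \eqref{bubble} give equality.

Conversely, let $f\neq0$ give equality. After multiplying by a constant, $f=\phi^bF\circ\mathcal S$ for a $p$-maximizer $F$. By Lemma \ref{lem-max} and Proposition \ref{prop-KW}, the probability measure $\pi=\mathfrak v^{-1}f^p\mu_\kappa$ is $G$-invariant and has Lebesgue density at most $C\phi^Nw_\kappa$. Consider
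$$\Psi(z,\lambda)=\int_{\R^n}\log\frac{\lambda^2+|x-z|^2}{\lambda}\,\pi(\d x),\qquad(z,\lambda)\in Z\times(0,\infty).$$
As the density of $\pi$ is bounded, $\Psi\geq|\log\lambda|-C$. Also, $\Psi\to\infty$ as $|z|\to\infty$, locally uniformly in $\lambda$. So $\Psi$ has a minimum point $(z,\lambda)$.

The vanishing of the derivatives of $\Psi$ at this point says that the vector
$$\int_{\R^n}\mathcal S\Big(\frac{x-z}\lambda\Big)\,\pi(\d x)=\int_{\R^n}\frac{\big(2\lambda(x-z),\ \lambda^2-|x-z|^2\big)}{\lambda^2+|x-z|^2}\,\pi(\d x)$$
is orthogonal to $Z\times\R$. By invariance, it also belongs to $Z\times\R$, so it is zero. Thus $\lambda^bf(z+\lambda\,\cdot)$ corresponds to a $p$-maximizer with center of mass zero. That maximizer is constant by Lemma \ref{lem-FL}, and $f$ has the form \eqref{bubble}.
\end{proof}

\section{Invariant functions and the $s$-D-perimeter}\label{sec-inv}
In this section, $\mathcal R$ and $\kappa>0$ are arbitrary. We use the weighted isoperimetric inequality of Cabr\'e, Ros-Oton and Serra \cite{CRoS}, together with its equality cases \cite{CGPRS}. Let a weight $w$ on an open convex cone be homogeneous of degree $\beta>0$, with $w^{1/\beta}$ concave. Then balls centered at the origin, intersected with the cone, minimize the weighted relative perimeter at fixed weighted volume. The only other minimizers are their translates along lines contained in the closure of the cone. In dimension one, this is elementary.

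On a Weyl chamber, $w_\kappa^{1/2\chi}$ is a weighted geometric mean of positive linear forms, so it is concave. Hence every nonempty, bounded, $G$-invariant open set $D$ with smooth boundary satisfies
\begin{equation}\label{loc-iso}
\int_{\partial D}w_\kappa\geq\mathcal I(\mu_\kappa(D)),\qquad\mathcal I(v):=N\mu_\kappa(B_1)^{1/N}v^{1-1/N},
\end{equation}
with equality exactly for balls centered in $Z$.

For $f\geq0$, let $f^*$ be the radial nonincreasing function with the same $\mu_\kappa$-distribution as $f$. The next result is a version of Bandle's parabolic comparison principle \cite{Bandle}.

\begin{proposition}\label{prop-comp}
Let $1\leq r\leq2$, and let $f\in\L^r(\mu_\kappa)$ be nonnegative, nonzero and $G$-invariant. Then
$$\|P_t^\kappa f\|_2\leq\|P_t^\kappa f^*\|_2,\quad t>0 .$$
If equality holds for all $t>0$, then $f=f^*(\cdot-z)$ for some $z\in Z$.
\end{proposition}
\begin{proof}
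Put $u=P_t^\kappa f$ and $U=P_t^\kappa f^*$. By \eqref{heat}, these functions are smooth for $t>0$, positive and real analytic in $x$. They tend to zero as $|x|\to\infty$, locally uniformly in $t$. In particular, their level sets are null. So the functions
$$\Phi(t,h)=\int_{\R^n}(u-h)_+\,\d\mu_\kappa,\qquad\Phi^*(t,h)=\int_{\R^n}(U-h)_+\,\d\mu_\kappa$$
are $C^1$ on $(0,\infty)^2$, and $\Phi_h=-\mu_\kappa(u>h)$.

Since $u$ is invariant, $w_\kappa\partial_tu={\rm div}(w_\kappa\nabla u)$. If $0<h<\max u(t,\cdot)$ is a regular value, the divergence theorem and the coarea formula give
$$-\Phi_t=\int_{\{u=h\}}|\nabla u|\,w_\kappa,\qquad\Phi_{hh}=\int_{\{u=h\}}\frac{w_\kappa}{|\nabla u|}.$$
By the Cauchy--Schwarz inequality and \eqref{loc-iso},
\begin{equation}\label{pde}
-\Phi_t\,\Phi_{hh}\geq\mathcal I(-\Phi_h)^2 .
\end{equation}
For $f^*$, the coefficients $\psi_j(t)$ in \eqref{radial} decrease strictly in $j$. Thus the radial derivative of $U$ is negative away from the origin. Consequently, for $0<h<U(t,0)$, the function $\Phi^*$ is smooth and satisfies \eqref{pde} with equality.

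We claim that $\Phi\leq\Phi^*$. By monotone convergence, we may assume for this claim that $f\in\L^1\cap\L^\infty$. Then $\Phi-\Phi^*$ is continuous on $[0,\infty)^2$, and it vanishes when $t=0$, when $h=0$, and when $h\geq\|f\|_\infty$. If the claim fails, then for some $T,\varepsilon>0$ the function $\Phi-\Phi^*-\varepsilon t$ has a positive maximum on $[0,T]\times[0,\infty)$, attained at a point with $t_0,h_0>0$. At that point,
$$\Phi_t\geq\Phi^*_t+\varepsilon,\qquad\Phi^*_h=\Phi_h<0 .$$
In particular, $h_0$ is less than the maxima of both $u(t_0,\cdot)$ and $U(t_0,\cdot)$.

There are regular values $h_j\downarrow h_0$ of $u(t_0,\cdot)$ at which $\Phi_{hh}\leq\Phi^*_{hh}$. Otherwise, Sard's theorem and the convexity of $\Phi(t_0,\cdot)$ would give $\Phi_h>\Phi^*_h$ just to the right of $h_0$, contradicting maximality. At $(t_0,h_j)$, \eqref{pde} yields $-\Phi_t\geq\mathcal I(-\Phi_h)^2/\Phi^*_{hh}$. Letting $j\to\infty$, we get $-\Phi_t\geq-\Phi^*_t$ at $(t_0,h_0)$, a contradiction. This proves the claim. The asserted inequality follows, since $\|u\|_2^2=2\int_0^\infty\Phi\,\d h$.

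Suppose that equality holds for all $t$. Then $\Phi=\Phi^*$, so \eqref{pde} is an equality at every regular value. Fix $t=1$. For each regular value $h$, the set $\{u>h\}$ is a ball centered in $Z$, and $|\nabla u|$ is constant on its boundary. Over an interval of regular values, these spheres are therefore parallel, and hence have a common center $z\in Z$. By analyticity, $u$ is radial about $z$ on all of $\R^n$.

Thus, for almost every $h$, the set $\{u>h\}$ is the ball centered at $z$ with the same measure as $\{U>h\}$. This means that $P_1^\kappa g=0$ for $g=f-f^*(\cdot-z)$. For $0<t<1$, we have $P_t^\kappa g\in\L^2$, and $P_{1-t}^\kappa$ is injective on $\L^2$. So $P_t^\kappa g=0$, and letting $t\to0^+$ gives $g=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-HLS}]
First let $f$ be radial. By \eqref{radial}, the action of $P_t^\kappa$ on its profile depends only on $N$. It is therefore the same as for the rank-one system on $\R$ with multiplicity $(N-1)/2$. Integrals of radial functions in the two settings differ by the ratio of the two constants $\mathfrak c_\kappa$, and both sides of \eqref{HLS} are multiplied by this ratio. So case (a) gives \eqref{HLS} for radial $f$, with equality exactly for \eqref{bubble} with $z=0$.

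If $f$ is $G$-invariant, then by Proposition \ref{prop-comp},
$$(f,I_s^\kappa f)\leq(|f|,I_s^\kappa|f|)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\big\|P^\kappa_{t/2}|f|\big\|_2^2\,\d t\leq(|f|^*,I_s^\kappa|f|^*)\leq S_{\kappa,s}^{-1}\|f\|_p^2 .$$
Equality holds exactly when $f$ has one sign, $|f|$ is a translate of $|f|^*$ by an element of $Z$, and $|f|^*$ is a radial extremal. This settles case (c).

For arbitrary $f$, let $\tilde f=\big(|G|^{-1}\sum_{g\in G}f(g\,\cdot)^2\big)^{1/2}$. The invariance of the kernel and the Cauchy--Schwarz inequality give $(f,I_s^\kappa f)\leq(\tilde f,I_s^\kappa\tilde f)$. Since $p<2$,
$$\|\tilde f\|_p^2\leq|G|^{2/p-1}\|f\|_p^2=|G|^{2s/N}\|f\|_p^2 .$$
Case (c), applied to $\tilde f$, gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Sob}]
Put $\mathcal E_s(f)=s\,{\rm N}^\kappa_{s,2}(f)^2/(2\Gamma(1-s))$. For $f\in\L^2(\mu_\kappa)$, the spectral theorem gives
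\begin{equation}\label{spectral}
\mathcal E_s(f)=\frac s{\Gamma(1-s)}\int_0^\infty t^{-1-s}(f,f-P_t^\kappa f)\,\d t=\|(-\Delta_\kappa)^{s/2}f\|_2^2 .
\end{equation}
Hence, for $f\in\L^2\cap\L^q$ with $\mathcal E_s(f)<\infty$ and $g\in\L^2\cap\L^p$,
\begin{equation}\label{dual}
(f,g)^2\leq\mathcal E_s(f)\,(g,I_s^\kappa g).
\end{equation}
By continuity, this holds for all $g\in\L^p$. The assumption $f\in\L^2$ can also be dropped. Indeed, the functions ${\rm sgn}(f)(|f|-\varepsilon)_+$ lie in $\L^2$, converge to $f$ in $\L^q$, and have no larger seminorm.

Take $g=|f|^{q-2}f$, which is invariant if $f$ is. Then $(f,g)=\|f\|_q\|g\|_p$, so \eqref{dual} and \eqref{HLS} give \eqref{Sob}. Equality forces $g$ to have the form \eqref{bubble}, and then $f$ has the stated form.

Conversely, by dilation and translation, it suffices to consider $f=I_s^\kappa g$ with $g=\phi^b\in\L^2$; see \eqref{transfer}. The functions $f_T=\Gamma(s)^{-1}\int_0^Tt^{s-1}P_t^\kappa g\,\d t$ lie in $\L^2$ and increase to $f$. By the spectral theorem, $\mathcal E_s(f_T)\leq(g,I_s^\kappa g)$. Fatou's lemma gives $\mathcal E_s(f)\leq(g,I_s^\kappa g)=S_{\kappa,s}\|f\|_q^2$, so equality holds in \eqref{Sob}.
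\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iso}]
(i) We have
$$\Per_s^\kappa(E)={\rm N}^\kappa_{s,2}(\1_E)^2=2\int_0^\infty t^{-1-s}\big(\mu_\kappa(E)-\|P^\kappa_{t/2}\1_E\|_2^2\big)\,\d t,$$
and $\Per_s^\kappa(\lambda E)=\lambda^{N-2s}\Per_s^\kappa(E)$. By Proposition \ref{prop-comp}, it only remains to compute $\Per_s^\kappa(B_1)$.

The Dunkl transform is unitary on $\L^2(\mu_\kappa)$, turns $-\Delta_\kappa$ into multiplication by $|y|^2$, and acts on radial functions as the Hankel transform of order $N/2-1$ \cite{DX,R03}. It maps $\1_{B_1}$ to $|y|^{-N/2}J_{N/2}(|y|)$. So \eqref{spectral} and the Weber--Schafheitlin integral give
\begin{align*}
s\Per_s^\kappa(B_1)&=2\Gamma(1-s)N\mu_\kappa(B_1)\int_0^\infty J_{N/2}(\rho)^2\rho^{2s-1}\,\d\rho\\
&=N\mu_\kappa(B_1)\frac{4^s\,\Gamma(1-2s)\,\Gamma(\frac N2+s)}{\Gamma(1-s)\,\Gamma(\frac N2+1-s)},
\end{align*}
as in the Euclidean computation of \cite{Gar}. By the duplication formula, this equals $C_{\kappa,s}\mu_\kappa(B_1)^{1-2s/N}$.

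(ii) Let $f=\sum_{g\in G}\1_{gE}$ and $E_j=\{f\geq j\}$ for $1\leq j\leq|G|$. These sets are invariant, and $\sum_j\mu_\kappa(E_j)=|G|\mu_\kappa(E)$. Since $|f(x)-f(y)|=\sum_j|\1_{E_j}(x)-\1_{E_j}(y)|$, part (i) and the subadditivity of $v\mapsto v^{1-2s/N}$ give
$$|G|\Per_s^\kappa(E)\geq{\rm N}^\kappa_{2s,1}(f)=\sum_j\Per_s^\kappa(E_j)\geq\frac{C_{\kappa,s}}s\big(|G|\mu_\kappa(E)\big)^{1-2s/N}.$$

(iii) Here $\mu_\kappa(E)=\mu_\kappa(B_1)/|G|$, and
$$\Per_s^\kappa(E)=\frac{\Per_s^\kappa(B_1)}{|G|}+2\int_E\int_0^\infty t^{-1-s}P_t^\kappa\1_{B_1\setminus E}(x)\,\d t\,\mu_\kappa(\d x).$$
Let $d(x)\leq1$ be the distance from $x\in E$ to the walls of the chamber. By \eqref{moment}, $P_t^\kappa\1_{B_1\setminus E}(x)\leq\min\{1,2Nt/d(x)^2\}$. Uniformly for $s\in[1/4,1/2)$, the double integral is therefore at most $C\int_Ed(x)^{-1}\mu_\kappa(\d x)$. This is finite because $\kappa>0$. Since $\Per_s^\kappa(B_1)\to\infty$ as $s\to\frac12^-$, the assertion follows.
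\end{proof}

\appendix
\section{Appendix}\label{app}
Here we prove Lemma \ref{lem-P} in case (b). Let $\mathfrak a$ be the span of $\mathcal R$, and put $m_j(x,y)=\int\<y,\eta\>^j\nu_x(\d\eta)$.

Write two points of $\R^n$ as $\rho x+z$ and $\rho'y+z'$, where $x,y\in\mathfrak a$ are unit vectors, $\rho,\rho'>0$ and $z,z'\in Z$. Put $L=\rho^2+\rho'^2+|z-z'|^2$ and $\tau=2\rho\rho'/L$, so that $0<\tau<1$ almost everywhere. At these points, the kernel \eqref{riesz} is a positive multiple of $L^{-a}\sum_j\frac{(a)_j}{j!}\tau^jm_j(x,y)$. So it suffices to prove that
\begin{equation}\label{goal}
a\,d_1>\sum_{j\geq2}\frac{(a)_j}{j!}|d_j|,\qquad d_j:=\frac{m_j(x,y)-m_j(x,r_\alpha y)}{\<\alpha,x\>\<\alpha,y\>},
\end{equation}
for unit vectors $x,y\in\mathfrak a$ with $\<\alpha,x\>,\<\alpha,y\>>0$.

The equation defining $E_\kappa$, together with \eqref{euler}, gives the standard recursion
\begin{equation}\label{rec}
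j\,m_j(x,y)+\sum_{\alpha'\in\mathcal R_+}\kappa(\alpha')\big(m_j(x,y)-m_j(x,r_{\alpha'}y)\big)=j\<x,y\>\,m_{j-1}(x,y).
\end{equation}
For $j=1$, it yields $m_1(x,y)=\<(1+B)^{-1}x,y\>$, where $B=\sum_{\alpha'\in\mathcal R_+}\kappa(\alpha')\,\alpha'\otimes\alpha'$. This matrix is nonnegative, has trace $2\chi$, and commutes with $r_\alpha$. So $\alpha$ is an eigenvector of $B$, and
\begin{equation}\label{d1}
d_1\geq(1+2\chi)^{-1}.
\end{equation}

To estimate the other terms, we work in $\ell^2(G)$ with the uniform probability measure. Let $\Pi$ be the projection onto the constants, and let
$$(\mathcal Ch)(g)=\sum_{\alpha'\in\mathcal R_+}\kappa(\alpha')\big(h(g)-h(r_{\alpha'}g)\big).$$
This operator is self-adjoint and annihilates the constants. Since the reflections generate $G$, we have $\mathcal C\geq\beta(1-\Pi)$ with $\beta=c_0\kappa_*$, where $c_0>0$ depends only on $\mathcal R$. Put
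$$R_0=\Pi,\qquad R_j=j(j+\mathcal C)^{-1},\qquad\theta_j=\frac j{j+\beta},\qquad D_j=\Pi+\sqrt{\theta_j}\,(1-\Pi).$$
Let $M_{x,y}$ be multiplication by $g\mapsto\<x,gy\>$. By \eqref{rec}, the vector $\mathbf m_j(x,y)=(m_j(x,gy))_{g\in G}$ is
\begin{equation}\label{product}
\mathbf m_j(x,y)=R_jM_{x,y}R_{j-1}M_{x,y}\cdots R_1M_{x,y}1 .
\end{equation}

If $M=M_{x,y}$ with $x,y$ in the closed unit ball of $\mathfrak a$, then $\|M\|\leq1$ and $\Pi M\Pi=0$. With the isometry $W=2\Pi-1$, we then have
$$D_jMD_j=\sqrt{\theta_j}\,\Big(\frac{1+\sqrt{\theta_j}}2M-\frac{1-\sqrt{\theta_j}}2WMW\Big).$$
Since $R_{j-1}\leq R_j\leq D_j^2$, it follows that $\|R_j^{1/2}MR_{j-1}^{1/2}\|\leq\sqrt{\theta_j}$. Also, $\|(1-\Pi)R_j^{1/2}\|\leq\sqrt{\theta_j}$.

Differentiate \eqref{product} once in $x$ and once in $y$, both times in the direction $e=\alpha/\sqrt2$. This produces $j^2$ products of the same kind. Hence, for $x,y$ in the closed unit ball of $\mathfrak a$,
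\begin{equation}\label{mixed}
\|(1-\Pi)\,\partial^x_e\partial^y_e\mathbf m_j(x,y)\|\leq j^2\sqrt{\theta_j}\,\sqrt{\theta_1\cdots\theta_j}.
\end{equation}
The vector
$$\mathbf m_j(x,y)-\mathbf m_j(x,r_\alpha y)-\mathbf m_j(r_\alpha x,y)+\mathbf m_j(r_\alpha x,r_\alpha y)$$
has mean zero, and its value at the identity is $2\<\alpha,x\>\<\alpha,y\>d_j$. It is the integral of $\partial_e^x\partial_e^y\mathbf m_j$ over the product of two segments, of lengths $\sqrt2\<\alpha,x\>$ and $\sqrt2\<\alpha,y\>$. So \eqref{mixed} gives
$$\frac{(a)_j}{j!}|d_j|\leq\sqrt{|G|}\;t_j,\qquad t_j:=\frac{(a)_j}{j!}\,j^2\sqrt{\theta_j}\,\sqrt{\theta_1\cdots\theta_j}.$$

We have $t_2\leq4a(1+a)\beta^{-3/2}$. Since $\theta_{j+1}\leq(1+1/j)\theta_j$,
$$\frac{t_{j+1}}{t_j}\leq\Big(1+\frac1j\Big)^2\Big(1+\frac aj\Big)\Big(1+\frac\beta j\Big)^{-1/2}.$$
Moreover, $(1+1/j)^8(1+a/j)^2\leq1+256(1+a)^2/j$. If $\beta\geq256(1+a)^2$, the ratio is therefore at most $(1+1/j)^{-2}$, and $\sum_{j\geq2}t_j\leq3t_2$. In view of \eqref{d1}, inequality \eqref{goal} holds as soon as
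$$\beta\geq256(1+a)^2\qquad\mbox{and}\qquad\beta^{3/2}>12\sqrt{|G|}\,(1+a)(1+2\chi).$$
Since $\beta=c_0\kappa_*$ and $\chi\geq\kappa_*$, both conditions follow from (b) if $c_{\mathcal R}$ is small enough. \qed

\end{document}
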